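\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ou}{\bar u}
\newcommand{\uu}{\underline u}

\begin{document}
\title[Capacitary estimates: a short proof and a correction]
{Capacitary estimates for the heat equation with absorption:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ou_F$ be the largest solution of $\partial_tu-\Delta u+u^q=0$ in
$\R^N\times(0,\infty)$ whose initial values are zero off a closed set $F$.
Marcus and V\'eron stated that, for $q\geq 1+2/N$, $\ou_F$ is comparable to a
Wiener series of Bessel capacities. We give a short proof of their theorem for
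$q>3$, and of its lower half for every $q$. For $q\leq3$ we show that its upper
half is false. These facts follow from a corrected two-sided estimate, valid for
all $q>1$, which also implies that $\ou_F$ is $\sigma$-moderate.

\medskip
\noindent{\sc R\'esum\'e.} Nous d\'emontrons bri\`evement l'estimation
capacitaire de Marcus et V\'eron pour $q>3$. Pour $q\leq 3$ la majoration est en
d\'efaut. Une s\'erie corrig\'ee fournit un encadrement valable pour tout $q>1$.
\end{abstract}
\maketitle

\section{Main results}

Fix $N\geq1$ and $q>1$, put $q'=q/(q-1)$ and $q_c=1+2/N$, and consider the
nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu-\Delta u+u^q=0\quad\text{in }\R^N\times(0,\infty).
\end{equation}
Two solutions are attached to a closed set $F\subset\R^N$. The first, $\ou_F$,
is the largest one that extends continuously by zero to $F^c\times\{0\}$
\cite{MV1}. For the second, recall \cite{BP,MV1} that a bounded positive measure
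$\mu\in W^{-2/q,q}(\R^N)$ is the initial trace of exactly one solution $u_\mu$.
This solution increases with $\mu$ and satisfies
\begin{equation}\label{duh}
u_\mu(t)=e^{t\Delta}\mu-\int_0^te^{(t-s)\Delta}[u_\mu^q(s)]\,ds,
\qquad 0\leq u_\mu(t)\leq e^{t\Delta}\mu .
\end{equation}
Let $\uu_F$ be the supremum of the $u_\mu$ with $\mu(F^c)=0$. This family is
directed upward and bounded by $((q-1)t)^{-1/(q-1)}$. Hence $\uu_F$ is a solution
and is the limit of an increasing sequence of solutions $u_\mu$, that is, it is
$\sigma$-moderate. By \eqref{duh}, $\uu_F\leq\ou_F$.

\begin{definition}
For $x\in\R^N$ and $t>0$ let $F_n=\{y\in F:\ nt\leq|x-y|^2\leq(n+1)t\}$.
With $C_{2/q,q'}$ the Bessel capacity in $\R^N$, set
\begin{align}
W_F(x,t)&=t^{-\frac1{q-1}}\sum_{n=0}^\infty(n+1)^{\frac N2-\frac1{q-1}}e^{-n/4}\,
C_{2/q,q'}\Big(\frac{F_n}{\sqrt{(n+1)t}}\Big),\label{W}\\
V_F(x,t)&=t^{-\frac1{q-1}}\sum_{n=0}^\infty(n+1)^{\frac1{q-1}-\frac N2}e^{-n/4}\,
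C_{2/q,q'}\Big(\frac{\sqrt{n+1}\,F_n}{\sqrt t}\Big).\label{V}
\end{align}
\end{definition}

Throughout, $c$ stands for positive constants determined by $N$ and $q$, and
$A\approx B$ means $c^{-1}A\leq B\leq cA$. The potential $W_F$ is that of Marcus
and V\'eron. The main theorem of their note \cite{MV2}, treated at length in
\cite{MV3}, asserts that for $q\geq q_c$ and all closed $F$,
\begin{equation}\label{MV}
c^{-1}W_F\leq\ou_F\leq c\,W_F\quad\text{in }\R^N\times(0,\infty).
\end{equation}
This cannot be proved in the whole stated range, because the upper bound is false
when $q_c\leq q\leq3$. The estimate that holds for every exponent is the
following.

\begin{theorem}\label{t1}
Let $N\geq1$ and $q>1$. For every closed set $F\subset\R^N$,
$$c^{-1}V_F\leq\uu_F\leq\ou_F\leq c\,V_F\quad\text{in }\R^N\times(0,\infty).$$
\end{theorem}

The next result proves \eqref{MV} in every case in which it is true, and
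measures its failure in the other cases. Put
$$\Lambda_n=1\ \text{ if }q>3,\qquad
\Lambda_n=\sqrt{\log(n+2)}\ \text{ if }q=3,\qquad
\Lambda_n=(n+1)^{\frac{3-q}{q-1}}\ \text{ if }q<3,$$
and let $W_F^*$ be the series \eqref{W} with its $n$-th term multiplied by
$\Lambda_n$.

\begin{theorem}\label{t2}
Let $N\geq1$ and $q>1$.

{\rm(i)} For every closed $F$ we have $c^{-1}W_F\leq\uu_F\leq\ou_F\leq c\,W_F^*$.
In particular \eqref{MV} holds if $q>3$, and its lower bound holds for all $q$.

{\rm(ii)} For $F=\{y:|y|\geq1\}$ and every integer $m\geq1$,
$$\ou_F(0,1/m)\geq c^{-1}\Lambda_{m-1}W_F(0,1/m)>0.$$
Hence the upper bound in \eqref{MV} fails whenever $q\leq3$.
\end{theorem}

The principal application made in \cite{MV2,MV3} survives intact.

\begin{theorem}\label{t3}
For $N\geq1$, $q>1$ and $F$ closed, the solutions $\ou_F$ and $\uu_F$ coincide.
Thus $\ou_F$ is $\sigma$-moderate.
\end{theorem}

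\begin{remark}
The series $V_F$ and $W_F$ would be equal if $C_{2/q,q'}$ were homogeneous of
degree $N-2/(q-1)$, which it is not. The sketch of the upper bound in \cite{MV2}
does arrive at the capacities $C_{2/q,q'}(\sqrt{n+1}\,F_n)$. For $q\leq3$ they
cannot be exchanged for those in \eqref{W}.

For $q_c\leq q<3$ the failure can be checked independently of this note. Let $F$
be a hyperplane at distance $R$ from the origin. The one-dimensional very
singular solution of \cite{BPT} gives
$\ou_F(0,1)\geq c^{-1}R^{2/(q-1)-1}e^{-R^2/4}$ for large $R$. On the other hand,
$F_n$ lies in a ball of radius $(n+1-R^2)^{1/2}$, and
$C_{2/q,q'}(\bar B_r)\leq c\,r^{N-2/(q-1)}$ for $r\leq1$. Hence
$W_F(0,1)\leq c\,e^{-R^2/4}$.
\end{remark}

The proof of Theorem \ref{t1} uses one test function for the upper bound and one
inequality between Gaussians for the lower bound. These replace the lateral
boundary estimates, the second slicing of the shells, the quasi-additivity
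theorem of \cite{AB} and the space-time partition used in \cite{MV2,MV3}.

Several ingredients are borrowed. Testing \eqref{eq} with a power of a cut-off
goes back to Baras and Pierre \cite{BP}. The shells, and the use of \eqref{duh}
with one measure on each shell, come from \cite{MV2}. The convexity argument for
Theorem \ref{t3} is from \cite{MV1}. Weighting by the fundamental solution is in
the spirit of Delmas and Dhersin \cite{DD}, who treat $q=2$ with a capacity that
depends on the base point, and of Labutin \cite{La} in the elliptic case.
Lemma \ref{cut} combines the usual duality argument for capacities with Maz'ya's
truncation inequality; see \cite[\S\S2.5, 3.3]{AH}.

\section{Proof of the upper estimate in Theorem \ref{t1}}

We first fix notation. Write $p=q'$, $H(y,s)=(4\pi s)^{-N/2}e^{-|y|^2/4s}$ and
$\Gamma(y,s)=H(y,1-s)$. For $\tau>0$, a bounded positive measure $\mu$ and a
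compact set $K$, put
$$E_\tau(\mu)=\int_0^\tau\|e^{s\Delta}\mu\|_q^q\,ds,\qquad
\capa_\tau(K)=\sup_\nu E_\tau(\nu)^{-1/(q-1)},$$
where $\nu$ runs over the probability measures on $K$, and
$\capa_\tau(\emptyset)=0$. Since $\|e^{s\Delta}\mu\|_q$ is nonincreasing in $s$,
we have $E_\sigma\leq E_\tau\leq(\tau/\sigma)E_\sigma$ for $\sigma\leq\tau$.
A change of variables gives
\begin{equation}\label{scal}
\capa_\tau(K)=\tau^{\frac N2-\frac1{q-1}}\capa_1(K/\sqrt\tau).
\end{equation}

We quote two classical linear results.

\smallskip
\noindent(A) Let $G_{2/q}$ be the Bessel kernel. For $\mu\geq0$,
$$\|G_{2/q}*\mu\|_q^q\approx\|\mu\|^q_{W^{-2/q,q}}\approx E_1(\mu).$$
This is Wolff's inequality \cite[Ch.~4]{AH} together with the semigroup
description of Besov spaces \cite{Tr}. (If $q<q_c$, these quantities are simply
comparable to $\sum_Q\mu(Q)^q$, summed over the unit lattice cubes.) Moreover
$C_{2/q,q'}(K)=\sup_\nu\|G_{2/q}*\nu\|_q^{-q'}$ \cite[Ch.~2]{AH}. Therefore
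$C_{2/q,q'}(K)\approx\capa_1(K)$.

\smallskip
\noindent(B) For $f\in C_0^\infty(\R^N\times(0,1))$ let
$v_f(s)=\int_s^\infty e^{(\sigma-s)\Delta}f(\sigma)\,d\sigma$. Then $v_f$,
$\nabla v_f$, $D^2v_f$ and $\partial_sv_f$ have norm at most $c\|f\|_p$ in
$L^p(\R^N\times(0,1))$ \cite[Ch.~IV]{LSU}.

\smallskip
Each of $\ou_F$, $\uu_F$, $V_F$, $W_F$, $W^*_F$ obeys the rule
$U_F(x,t)=t^{-1/(q-1)}U_{(F-x)/\sqrt t}(0,1)$. We may therefore work at
$(x,t)=(0,1)$. Set
$$T_n=\{y:n\leq|y|^2\leq n+1\},\qquad F_n=F\cap T_n,\qquad \tau_n=\frac1{n+1}.$$
By (A) and \eqref{scal}, term by term,
\begin{equation}\label{series}
V_F(0,1)\approx\sum_ne^{-n/4}\capa_{\tau_n}(F_n),\qquad
W_F(0,1)\approx\sum_ne^{-n/4}\capa_{n+1}(F_n).
\end{equation}

\begin{lemma}\label{cut}
Let $K$ be compact, $\tau>0$ and $A>\capa_\tau(K)$. There is a smooth
$\psi\geq0$ on $\R^N\times[0,\infty)$ such that $\psi(\cdot,0)>1$ on $K$,
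$\psi(y,s)=0$ if $s\geq\tau$ or $\dist(y,K)\geq\sqrt\tau$, and
\begin{equation}\label{cutest}
\iint_{\{\psi<1\}}\big(|\partial_s\psi+\Delta\psi|+\tau^{-1/2}|\nabla\psi|
+|\nabla\psi|^2\big)^p\,dy\,ds\leq cA .
\end{equation}
\end{lemma}

\begin{proof}
The integral scales as in \eqref{scal}, so we may take $\tau=1$. We may also
assume $K\neq\emptyset$. Consider the functions $f\geq0$ in
$C_0^\infty(\R^N\times(0,1))$ with $\|f\|_p^p\leq A$. We claim that one of them
satisfies $v_f(\cdot,0)>1$ on $K$. Otherwise the restrictions $v_f(\cdot,0)|_K$
form a convex subset of $C(K)$ that misses the open convex set $\{g:g>1\}$. The
Hahn--Banach theorem then gives a probability measure $\nu$ on $K$ with
$$\iint f\,e^{s\Delta}\nu\,dy\,ds=\int v_f(\cdot,0)\,d\nu\leq1
\quad\text{for all these }f.$$
Thus $A^{1/p}E_1(\nu)^{1/q}\leq1$, which contradicts $A>\capa_1(K)$.

Take such an $f$. Choose a smooth $\chi(y)\in[0,1]$, equal to $1$ on $K$ and to
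$0$ where $\dist(y,K)\geq1$, with $|\nabla\chi|+|D^2\chi|\leq c$. Put
$\psi=\chi v_f$. By (B), the $p$-th powers of $|\nabla\psi|$, $|D^2\psi|$ and
$|\partial_s\psi|$ have integral at most $cA$. It remains to treat
$|\nabla\psi|^2$. For fixed $s$ and $i$, an integration by parts and H\"older's
inequality give
$$I:=\int\frac{|\partial_i\psi|^{2p}}{(1+\psi)^p}\,dy
=\frac{2p-1}{p-1}\int\frac{|\partial_i\psi|^{2p-2}}{(1+\psi)^{p-1}}\,
\partial_i^2\psi\,dy\leq c\,I^{1/q}\|\partial_i^2\psi\|_p .$$
Hence $I\leq c\|\partial_i^2\psi\|_p^p$. Summing over $i$ and integrating in $s$
completes \eqref{cutest}.
\end{proof}

Now let $u=\ou_F$, $\epsilon>0$ and $R\geq1$. Let $\psi_n$ be given by
Lemma \ref{cut} with $K=F_n$, $\tau=\tau_n/2$ and
$$A=2^{1/(q-1)}\capa_{\tau_n}(F_n)+\epsilon>\capa_{\tau_n/2}(F_n).$$
Fix a smooth $\beta\geq0$ with $\beta=0$ on $(-\infty,0]$ and $\beta=2$ on
$[1,\infty)$, and put
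$$\Psi(y,s)=\beta(|y|-R)+\sum_{n\leq(R+1)^2}\psi_n(y,s),\qquad \phi=(1-\Psi)_+.$$
Then $0\leq\phi\leq1$, and $\phi^{2p}$ is $C^2$. In $\R^N\times[0,1]$ the support
of $\phi$ is compact and misses $F\times\{0\}$, and $\phi=1$ near $(0,1)$.
Consequently $\int u\,\Gamma\phi^{2p}\,dy$ tends to $0$ as $s\to0$ and to
$u(0,1)$ as $s\to1$.

Let $L=\partial_s+\Delta-(1-s)^{-1}y\cdot\nabla$. Since
$\partial_s\Gamma+\Delta\Gamma=0$ and $2\nabla\Gamma=-(1-s)^{-1}y\,\Gamma$,
$$\frac d{ds}\int u\,\Gamma\phi^{2p}\,dy
=\int\Gamma\,\big(u\,L[\phi^{2p}]-u^q\phi^{2p}\big)\,dy .$$
We have $L[\phi^{2p}]\leq c\,\phi^{2p-2}(|L\Psi|+|\nabla\Psi|^2)$ and
$2p-2=2p/q$. Young's inequality therefore eliminates $u$, and integration in $s$
gives
\begin{equation}\label{test}
u(0,1)\leq c\iint_{\{\Psi<1,\ 0<s<1\}}\Gamma\,
\big(|L\Psi|+|\nabla\Psi|^2\big)^p\,dy\,ds .
\end{equation}

On the support of $\psi_n$ we have $s\leq1/2$ and $\dist(y,T_n)\leq\sqrt{\tau_n}$,
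whence $n-2\leq|y|^2\leq n+4$. So at most seven of these supports meet at any
point, and on the $n$-th one
$$\Gamma\leq c\,e^{-n/4},\qquad \frac{|y|}{1-s}\leq c\,\tau_n^{-1/2}.$$
Also $\{\Psi<1\}\subset\{\psi_n<1\}$. Thus \eqref{test} and \eqref{cutest} yield
$$u(0,1)\leq c\sum_ne^{-n/4}\big(\capa_{\tau_n}(F_n)+\epsilon\big)
+c\int_0^1\!\!\int_{|y|>R}\Gamma\,\Big(\frac{|y|}{1-s}\Big)^pdy\,ds,$$
where the last term accounts for $\beta$. Its integrand is at most
$c\,e^{-|y|^2/8}$. Letting $R\to\infty$ and $\epsilon\to0$, and using
\eqref{series}, we get $\ou_F(0,1)\leq c\,V_F(0,1)$. \qed

\section{Proof of the lower estimate in Theorem \ref{t1}}

The following lemma shows that different shells do not interact in the
absorption term.

\begin{lemma}\label{orth}
Let $\mu=\sum_n\mu_n$ be a finite sum of bounded positive measures, with $\mu_n$
carried by $T_n$. Then
$$\int_0^1\!\!\int\Gamma\,(e^{s\Delta}\mu)^q\,dy\,ds
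\leq c\sum_ne^{-n/4}E_{\tau_n}(\mu_n).$$
\end{lemma}

\begin{proof}
The inner integral equals $e^{(1-s)\Delta}[(e^{s\Delta}\mu)^q](0)$, which is
nonincreasing in $s$ by Jensen's inequality. So it suffices to integrate over
$0<s\leq1/2$.

Let $z\in T_n$, $y\in\R^N$, $h=y-z$ and $D=s|z|^2+|h|^2/s$. Completing the
square, as for the Brownian bridge, we find
$$\frac{|y|^2}{1-s}+\frac{|h|^2}s=|z|^2+\frac{|h+sz|^2}{s(1-s)} .$$
Divide by $q$ and add $|h|^2/(ps)$. Since $sD\leq2|h+sz|^2+3|h|^2$, we obtain
\begin{equation}\label{key}
\frac{|y|^2}{q(1-s)}+\frac{|h|^2}s
\geq\frac{|z|^2}q+\frac{|h+sz|^2}{qs}+\frac{|h|^2}{ps}
\geq\frac nq+\frac D{3pq}.
\end{equation}
With $\gamma=1/(24pq)$, this gives
$\Gamma(y,s)^{1/q}H(h,s)\leq c\,s^{-N/2}e^{-n/4q}e^{-2\gamma D}$.

We bound $D$ from below in two ways. First, $D\geq sn+|h|^2/s$. Second,
$$\big||y|^2-n\big|-1\leq\big||y|^2-|z|^2\big|\leq2|z||h|+|h|^2\leq2D.$$
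Using each bound for one factor $e^{-\gamma D}$, we get
$$\Gamma(y,s)^{1/q}H(y-z,s)\leq
c\,e^{-\frac\gamma2||y|^2-n|}\;e^{-n/4q}\,e^{-\gamma sn}\,H(y-z,6pqs).$$
Integrate against $d\mu_n(z)$ and sum over $n$. The sum
$\sum_ne^{-\frac{p\gamma}2||y|^2-n|}$ is bounded independently of $y$, so
H\"older's inequality gives
$$\Gamma\,(e^{s\Delta}\mu)^q\leq
c\sum_ne^{-n/4}e^{-q\gamma sn}\big(e^{6pqs\Delta}\mu_n\big)^q .$$
Finally, recall that $\|e^{s\Delta}\mu_n\|_q$ is nonincreasing, and note that
$sn\geq k-1$ when $k\tau_n\leq s\leq1/2$. Cutting $(0,1/2)$ into intervals of
length $\tau_n$, we find
$$\int_0^{1/2}e^{-q\gamma sn}\|e^{6pqs\Delta}\mu_n\|_q^q\,ds
\leq\sum_{k\geq0}e^{-q\gamma(k-1)}E_{\tau_n}(\mu_n)=c\,E_{\tau_n}(\mu_n).
\qedhere$$
\end{proof}

Fix $M$. For each $n\leq M$ with $\capa_{\tau_n}(F_n)>0$, choose a probability
measure $\nu_n$ on $F_n$ such that
$$m_n:=E_{\tau_n}(\nu_n)^{-1/(q-1)}\geq\tfrac12\capa_{\tau_n}(F_n).$$
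Then $\mu_n=m_n\nu_n$ has mass $m_n$, and $E_{\tau_n}(\mu_n)=m_n$. The measure
$\mu=\sum\mu_n$ is carried by $F$ and belongs to $W^{-2/q,q}$ by (A). Put
$\Sigma=\sum e^{-n/4}m_n$. Since $\mu_n$ lives on $T_n$, we have
$e^{\Delta}\mu(0)\geq c^{-1}\Sigma$. By \eqref{duh} and Lemma \ref{orth},
$$u_{\epsilon\mu}(0,1)\geq\epsilon\,e^\Delta\mu(0)
-\epsilon^q\int_0^1\!\!\int\Gamma\,(e^{s\Delta}\mu)^q\,dy\,ds
\geq(c^{-1}\epsilon-c\,\epsilon^q)\,\Sigma .$$
Choose $\epsilon=\epsilon(N,q)$ small and let $M\to\infty$. By \eqref{series},
$\uu_F(0,1)\geq c^{-1}V_F(0,1)$. This completes the proof of Theorem \ref{t1}.
\qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}

In view of \eqref{series}, Theorem \ref{t2} reduces to a comparison of two
capacities on a single shell. We shall use the elementary estimates
\begin{equation}\label{Lam}
\Lambda_n^{q-1}\approx\int_0^{(n+1)^2}\min\{1,\sigma^{-(q-1)/2}\}\,d\sigma,
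\qquad |T_n|\approx(n+1)^{\frac{N-1}2}\sqrt{\tau_n}.
\end{equation}

\begin{lemma}\label{comp}
For every compact $K\subset T_n$,
\begin{equation}\label{c1}
\capa_{n+1}(K)\leq\capa_{\tau_n}(K)\leq c\,\Lambda_n\capa_{n+1}(K).
\end{equation}
Moreover, with $b_n=\tau_n^{-1/(q-1)}|T_n|$,
\begin{equation}\label{c2}
\capa_{\tau_n}(T_n)\geq b_n,\qquad\capa_{n+1}(T_n)\leq c\,b_n/\Lambda_n .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_n$ and $S_s=\{y:\dist(y,T_n)\leq\sqrt s\}$, and let $\nu$ be any
probability measure on $T_n$. The first inequality in \eqref{c1} holds because
$E_\tau\leq E_{n+1}$.

For the second, let $s\geq\tau$. If $|\xi-z|\leq\sqrt\tau$, then
$H(y-z,s)\leq c\,H(y-\xi,2s)$. Multiply by $H(\xi-z,\tau)$, integrate over these
$\xi$, and then integrate against $d\nu(z)$. This gives
$$e^{s\Delta}\nu\leq c\,e^{2s\Delta}\big[\mathbf 1_{S_\tau}\,e^{\tau\Delta}\nu\big].$$
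The set $S_\tau$ is a union of concentric spheres whose radii fill an interval of
length at most $3\sqrt\tau$. It therefore meets any ball of radius $\rho$ in
volume at most $c\sqrt\tau\rho^{N-1}$, and so
$e^{2s\Delta}\mathbf 1_{S_\tau}\leq c\sqrt{\tau/s}$. By H\"older's inequality,
$$\|e^{s\Delta}\nu\|_q^q\leq c\,(\tau/s)^{\frac{q-1}2}\|e^{\tau\Delta}\nu\|_q^q
\leq c\,(\tau/s)^{\frac{q-1}2}\,\tau^{-1}E_\tau(\nu).$$
Integrating over $\tau<s<n+1$ and using \eqref{Lam}, we get
$E_{n+1}(\nu)\leq c\,\Lambda_n^{q-1}E_\tau(\nu)$. This proves \eqref{c1}.

The uniform probability measure on $T_n$ has $E_\tau\leq\tau|T_n|^{1-q}$, which
gives the first part of \eqref{c2}. For any $\nu$ and $0<s\leq n+1$, the function
$e^{s\Delta}\nu$ has integral at least $c^{-1}$ over $S_s$, and
$|S_s|\leq c\,|T_n|\max\{1,\sqrt{s/\tau}\}$. By H\"older's inequality,
$$\|e^{s\Delta}\nu\|_q^q\geq c^{-1}|T_n|^{1-q}\min\{1,(\tau/s)^{\frac{q-1}2}\}.$$
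Hence $E_{n+1}(\nu)\geq c^{-1}\tau|T_n|^{1-q}\Lambda_n^{q-1}$, which is the second
part of \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{series} and \eqref{c1}, $c^{-1}W_F\leq V_F\leq c\,W_F^*$. So (i) follows
from Theorem \ref{t1}.

After scaling, (ii) concerns the set $F=\{|y|^2\geq m\}$ at the point $(0,1)$.
Here $F_m=T_m$, so $W_F(0,1)>0$, and $F_n=\emptyset$ for $n<m-1$. The sequence
$\Lambda_n$ is nondecreasing, and $b_n$ is comparable to a power of $n+1$. Thus
\eqref{series}, \eqref{c2} and Theorem \ref{t1} give
$$W_F(0,1)\leq c\sum_{n\geq m-1}e^{-n/4}\frac{b_n}{\Lambda_n}
\leq c\,\frac{e^{-m/4}b_m}{\Lambda_{m-1}}
\leq c\,\frac{V_F(0,1)}{\Lambda_{m-1}}
\leq c\,\frac{\ou_F(0,1)}{\Lambda_{m-1}} .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{t1} there is $\epsilon>0$ such that
$$w:=\uu_F-\epsilon(\ou_F-\uu_F)\geq\tfrac12\uu_F .$$
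Since $\uu_F=(w+\epsilon\ou_F)/(1+\epsilon)$, convexity gives
$(1+\epsilon)\uu_F^q\leq w^q+\epsilon\ou_F^q$. Hence $w$ is a supersolution of
\eqref{eq}.

Let $\mu$ be any measure admitted in the definition of $\uu_F$. By Kato's
inequality, $g=(u_\mu-w)_+$ is a subsolution of the heat equation, and it is
bounded for $t\geq\delta>0$. Since $w\geq\frac12u_{2\mu}$, \eqref{duh} shows that
$$g(t)\leq e^{t\Delta}\mu-\tfrac12u_{2\mu}(t),\qquad\text{so}\qquad
\|g(t)\|_1\leq2^{q-1}E_t(\mu)\to0\quad\text{as }t\to0 .$$
Letting $\delta\to0$ in $g(t)\leq e^{(t-\delta)\Delta}g(\delta)$, we find $g=0$.
Thus $u_\mu\leq w$ for every such $\mu$. Therefore $\uu_F\leq w$, that is,
$\ou_F\leq\uu_F$.
\end{proof}

\end{document}
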